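\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\lct}{lct}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathsf T}
\numberwithin{equation}{section}
\title{Dimensions of jet schemes of permanental varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $K$ be a field of characteristic other than two, and let
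$h\leq a\leq b$ with $h<b$. We show that the $a\times b$ matrices over
$K[t]/(t^m)$ with vanishing $h\times h$ permanents form a scheme of
codimension $b\bigl(m+(a-h)\lceil m/h\rceil\bigr)$, for every $m$, as
soon as $b\geq h^5$. In characteristic zero or greater than $a$, it
is enough that $b\geq3h-3$. For the finitely many remaining shapes,
in these characteristics, we prove the formula for infinitely many
$m$, including all $m\leq h$, and bound the error independently of
$m$. The case $m=1$ is Xie's dimension theorem. We also show that
the $n$ cyclic translates of a maximal permanent of a generic
$k\times n$ matrix define a reduced complete intersection when $k$
and $n$ are coprime and the characteristic is zero or large.
\end{abstract}

\section{Introduction}

Let $I_h(a,b)$ denote the ideal of $h\times h$ permanents of a generic
$a\times b$ matrix over a field $K$. Put $\OO_m=K[t]/(t^m)$ and
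\[
 J_h^m(a,b)=\{X\in\OO_m^{a\times b}:
       \text{every $h\times h$ permanent of $X$ is zero}\}.
\]
Expansion in powers of $t$ makes this a closed subscheme of
$\A^{abm}$, the scheme of $(m-1)$-jets of the scheme defined by
$I_h(a,b)$. We write $c_h^m(a,b)$ for its codimension in $\A^{abm}$.

Boralevi, Carlini, Micha\l ek, and Ventura computed $c_k^1(k,n)$ for
$k\leq5$ in characteristic zero, and conjectured that $I_k(k,k+1)$
is always a complete intersection \cite{BCMV}. The ideals with $h=2$
and $h=3$ had been studied by Laubenbacher and Swanson \cite{LS} and
by Kirkup \cite{Kirkup}. Xie proved the conjecture and determined all
the dimensions: for $\chr K\neq2$, $h\leq a\leq b$, and $h<b$, one has
$c_h^1(a,b)=b(a-h+1)$ \cite[Theorem~1.1]{Xie}. For minors, the higher
jet schemes are understood through Smith normal form
\cite{KS,Docampo}. Row and column operations do not preserve
permanental ideals, so that approach does not apply here.

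Our main result computes the dimensions of all jet schemes, with
finitely many shapes excluded for each $h$.

\begin{theorem}\label{thm:main}
Let $\chr K\neq2$, let $1\leq h\leq a\leq b$, and let $h<b$. If
$b\geq h^5$, then for every $m\geq1$,
\begin{equation}\label{eq:main}
 c_h^m(a,b)=b\Bigl(m+(a-h)\Bigl\lceil\frac mh\Bigr\rceil\Bigr).
\end{equation}
If $\chr K=0$ or $\chr K>a$, the same conclusion holds whenever
$b\geq3h-3$.
\end{theorem}

To describe the remaining shapes, write throughout
\[
 m=h\lambda-s,\qquad \lambda=\lceil m/h\rceil,\qquad 0\leq s<h.
\]
The right side of \eqref{eq:main} is then $b(a\lambda-s)$.

\begin{theorem}\label{thm:all}
Let $1\leq h\leq a\leq b$, $h<b$, and $m\geq1$. If $\chr K=0$ or
$\chr K>h$, then
\begin{equation}\label{eq:bounds}
 b(a\lambda-s)-(a-h)s\ \leq\ c_h^m(a,b)\ \leq\ b(a\lambda-s).
\end{equation}
If $\chr K=0$ or $\chr K>a$, then \eqref{eq:main} holds whenever
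$m\leq h$ or $b\geq h+2s-1$.
\end{theorem}

One step of the proof also extends Xie's second theorem, that
$I_k(k,k+1)$ is a radical complete intersection
\cite[Theorem~1.2]{Xie}, to other shapes. It needs a stronger
hypothesis on the characteristic.

\begin{theorem}\label{thm:cyclic}
Let $1\leq k<n$ be coprime. Assume that $k!\neq0$ in $K$, and that
either $n\neq0$ in $K$ or $n=k+1$. Index the columns of a generic
$k\times n$ matrix by $\mathbb Z/n$, fix a $k$-element set $S$ of
columns, and let $P_j$ be the maximal permanent on $S+j$. Then
$(P_1,\ldots,P_n)$ is a geometrically radical complete-intersection
ideal of height $n$. Its scheme of $(m-1)$-jets is a complete
intersection of codimension $nm$ for every $m$.
\end{theorem}

No result of \cite{Xie} is used below, nor is the Frobenius splitting
at prime sizes mentioned there. Three of our arguments have
precedents. The degree count in Section~\ref{sec:cyclic} is modeled
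on the use of norm forms in the theory of Tsen and Lang \cite{Lang}.
Lemma~\ref{lem:duality} is a graded variant of the generalized
principal ideal theorem of Eisenbud and Evans \cite{EE}. In
Section~\ref{sec:odd} we pass to a lattice spanned by many disjoint
sets of columns; this is close in spirit to the treatment of very
rectangular matrices over finite fields by Ghasemi, Gross, and
Kopparty \cite{GGK}.

Section~\ref{sec:cyclic} proves Theorem~\ref{thm:cyclic} by exhibiting
a linear space that meets a jet scheme only at the origin.
Section~\ref{sec:columns} divides the jets into balanced and
unbalanced ones, and bounds the unbalanced locus one column at a time.
A balanced jet gives a Laurent matrix all of whose subpermanents have
poles of order at most $s$. Such matrices are counted in
Section~\ref{sec:poles}, and Section~\ref{sec:dimension} completes the
proof in characteristic zero or greater than $a$.
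Section~\ref{sec:odd} treats every odd characteristic.
Section~\ref{sec:scope} gives a consequence and lists the cases left
open.

\section{Notation and two elementary lemmas}\label{sec:lemmas}

All our assertions can be checked after extending the field, so we
take $K$ algebraically closed. Let $\OO=K[[t]]$, and let $\nu$ be the
order in $t$ on $K((t))$. A vector or matrix is \emph{integral} if its
entries lie in $\OO$. We write $p_{A,B}$ for the permanent on rows $A$
and columns $B$, with $p_{\varnothing,\varnothing}=1$. The preimage in
$\OO^{a\times b}$ of a constructible subset of $\OO_m^{a\times b}$ is
assigned the codimension of that subset. This does not depend on the
level $m$ used to describe it.

Suppose that $s$ specified rows of $X$ are divisible by
$t^{\lambda-1}$ and all others by $t^\lambda$. Every $h\times h$
permanent then has order at least $h\lambda-s=m$. Hence, over any
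field,
\begin{equation}\label{eq:upper}
 c_h^m(a,b)\leq b(a\lambda-s).
\end{equation}
Only lower bounds on codimension remain to be proved.

\begin{lemma}[Colength bound]\label{lem:colength}
Let $\Lambda\subset\OO^r$ be a submodule of finite colength, and let
$w_1,\ldots,w_r$ be integers. Suppose that for each $k$ there is a set
of at most $k-1$ coordinates such that every element of $\Lambda$
vanishing on that set lies in $t^{w_k}\OO^r$. Then
$\dim_K\OO^r/\Lambda\geq w_1+\cdots+w_r$.
\end{lemma}

\begin{proof}
Choose a basis $y_1,\ldots,y_r$ of $\OO^r$ and integers
$\mu_1\leq\cdots\leq\mu_r$ such that the $t^{\mu_i}y_i$ form a basis
of $\Lambda$. Some $\OO$-combination $y$ of $y_1,\ldots,y_k$ is not
divisible by $t$ and vanishes on the given coordinates. Since
$t^{\mu_k}y\in\Lambda$, we get $\mu_k\geq w_k$. Sum over $k$.
\end{proof}

\begin{lemma}[Transposing a linear system]\label{lem:duality}
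Let $Z$ be a closed cone in an affine space. Let $G(x)$ be a
$D\times n$ matrix over $\OO_r$ depending regularly on $x\in Z$, with
each row homogeneous in $x$. Let $V\colon Z\to\OO_r^D$ be a morphism
with $V(0)=0$. Then
\[
 \dim\{(x,y)\in Z\times\OO_r^n:G(x)y=0\}
 \leq nr+\dim\{x\in Z:G(x)^\TT V(x)=0\}.
\]
\end{lemma}

\begin{proof}
Call the left side $d$. By Smith normal form, $G(x)$ and $G(x)^\TT$
have the same rank as $K$-linear maps. Stratifying $Z$ by this rank
shows that
\[
 W=\{(x,v)\in Z\times\OO_r^D:G(x)^\TT v=0\}
\]
has dimension $d+(D-n)r$. Let row $i$ of $G$ have degree $g_i$, and
take $g>\max g_i$. The set $W$ is stable under
$(x,(v_i))\mapsto(cx,(c^{g-g_i}v_i))$ for $c\in K^\times$, so each of
its components contains the origin. The $Dr$ equations $v=V(x)$ hold
at the origin. They therefore cut out a subset of $W$ of dimension at
least $d-nr$.
\end{proof}

\section{Cyclic complete intersections}\label{sec:cyclic}

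\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $N=kn$ and $\Phi=P_1\cdots P_n$, a form of degree $N$. We label
the matrix entries by the elements $\gamma_{uv}$ of a group $\Gamma$
of $N$ affine substitutions in a variable $z$.

If $n\neq0$ in $K$, index the rows by the $k$th roots of unity $u$,
and identify $\mathbb Z/n$ with the group of $n$th roots of unity $v$.
Put $\gamma_{uv}(z)=uvz$. These maps are distinct because $k$ and $n$
are coprime. Composition with an element of $\Gamma$ permutes the rows
and translates the columns, so it preserves $\Phi$.

Otherwise $n=k+1=\chr K$. Index the rows by $u\in\mathbb F_n^\times$
and the columns by $v\in\mathbb F_n$, and put
$\gamma_{uv}(z)=u(z+v)$. Then
\[
 \gamma_{uv}(\alpha z+\beta)=\gamma_{u\alpha,\,(v+\beta)/\alpha}(z).
\]
Again rows and columns are permuted separately. This preserves $\Phi$,
which is now the product of all the maximal permanents.

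For a nonzero $\varphi\in K[z]$ of degree $d$, set
\[
 f(z)=\Phi\bigl((\varphi(\gamma_{uv}(z)))_{u,v}\bigr).
\]
This polynomial is $\Gamma$-invariant. The coefficients of $z^d$ in
the entries form a rank-one matrix with no zero entry. Each maximal
permanent of such a matrix is $k!$ times a nonzero scalar. Hence
$f\neq0$ and $\deg f=Nd$.

Choose $z_0$ whose $\Gamma$-orbit has $N$ points, and fix $M\geq1$.
The matrices
\[
 X_\varphi=\bigl(\varphi(\gamma_{uv}(z_0+t))\bigr)_{u,v}
 \in\OO_M^{k\times n},\qquad\deg\varphi<M,
\]
form a linear space of dimension $M$, since any one entry determines
$\varphi$. If $\varphi\neq0$ and $\Phi(X_\varphi)=0$, then $f$
vanishes to order at least $M$ at $z_0$, and so at every point of its
orbit. This gives $Nd\geq NM$, a contradiction. Thus the cone
$\{\Phi=0\}\subset\OO_M^{k\times n}$ meets an $M$-dimensional linear
space only at the origin, and has codimension at least $M$.

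If every $P_j$ has order at least $m$, then $\Phi$ has order at least
$nm$. Taking $M=nm$ shows that the $nm$ equations for the
$(m-1)$-jets cut out a locus of codimension $nm$. They therefore form
a regular sequence.

In particular the scheme $V$ defined by the $P_j$ is a complete
intersection, and its scheme of tangent vectors has dimension
$2\dim V$. A generically nonreduced component would have tangent
spaces of dimension greater than $\dim V$ at all its points, which
this excludes. A generically reduced complete intersection is reduced.
\end{proof}

\section{Adding columns to a core}\label{sec:columns}

In this section $h$ and $m$ are fixed, we write $c(a,b)=c_h^m(a,b)$,
and we do not assume $a\leq b$. Note that $c(a,h-1)=0$. Call
$X\in J_h^m(a,b)$ \emph{balanced} if, for each $j\leq h$, all its
$j\times j$ permanents have order at least $j\lambda-s$.

\begin{lemma}\label{lem:columns}
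Let $a,b\geq h$ and $h-1\leq e\leq b$. Then
\begin{equation}\label{eq:add}
 c(a,b)\geq c(a,e)+(b-e)(a\lambda-s).
\end{equation}
If $e\geq h-1+s$, the unbalanced locus has codimension at least
\begin{equation}\label{eq:add-more}
 c(a,e)+(b-e)(a\lambda-s+a-h).
\end{equation}
\end{lemma}

\begin{proof}
For a set $B$ of at most $h$ columns, let $\nu(B)$ be the least order
of a permanent $p_{A,B}$, where $0\in\OO_m$ is given order $m$. Thus
$\nu(\varnothing)=0$, and $\nu(B)=m$ when $|B|=h$. We work on one of
the finitely many strata on which all $\nu(B)$ are constant.

Choose $\varnothing=B_0\subset B_1\subset\cdots\subset B_h$ by adding
at each step a column that minimizes $\nu(B_k)$. Put
\[
 d_k=\nu(B_k)-\nu(B_{k-1}),\qquad
 w_k=\max(d_1,\ldots,d_k)\qquad(k\leq h),
\]
and $w_k=w_h$ for $h<k\leq a$. The $d_k$ sum to $m$. Hence
$w_1+\cdots+w_h\geq m$ and $w_h\geq\lambda$, so that
\begin{equation}\label{eq:sumw}
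 w_1+\cdots+w_a\geq m+(a-h)w_h\geq a\lambda-s.
\end{equation}

Once the columns in $B$ are fixed, a condition
$\nu(B\cup\{y\})\geq r$ with $r\leq m$ is $\OO$-linear in a further
column $y$. Suppose $r>\nu(B)$, and choose $A$ with
$\nu(p_{A,B})=\nu(B)$. If $y$ vanishes on $A$, the permanent on rows
$A\cup\{i\}$ and columns $B\cup\{y\}$ equals $y_ip_{A,B}$. So the
condition implies
\begin{equation}\label{eq:pivot}
 y|_A=0\quad\Longrightarrow\quad y\in t^{\,r-\nu(B)}\OO^a.
\end{equation}

Take a set $E\supset B_{h-1}$ of $e$ columns. They form a point of
$J_h^m(a,e)$. By the choice of the $B_k$, every other column $y$
satisfies
\begin{equation}\label{eq:greedy}
 \nu(B_{k-1}\cup\{y\})\geq\nu(B_k),\qquad 1\leq k\leq h.
\end{equation}
These conditions define a submodule of $\OO^a$ that contains
$t^m\OO^a$ and depends only on the columns in $E$. By \eqref{eq:pivot}
and Lemma~\ref{lem:colength}, its colength is at least $\sum w_k$.
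Together with \eqref{eq:sumw}, this proves \eqref{eq:add}. It also
proves \eqref{eq:add-more} on strata with $w_h>\lambda$.

Now consider an unbalanced stratum with $w_h=\lambda$. Since
$\sum_{k\leq h}(\lambda-w_k)\leq s$, we have $w_{s+1}=\lambda$. Thus
the conditions \eqref{eq:greedy} with $k\leq s+1$ already give all the
$w_k$, and they hold for every column outside $B_s$. Among the sets
$B$ with $|B|\leq h$ and $\nu(B)<|B|\lambda-s$, take one of largest
size $j$. Then $j<h$, and every column $y$ outside $B$ satisfies
\[
 \nu(B\cup\{y\})\geq(j+1)\lambda-s\geq\nu(B)+\lambda+1.
\]
This time take $E\supset B\cup B_s$, which is possible because
$e\geq h-1+s$. By \eqref{eq:pivot}, we may apply
Lemma~\ref{lem:colength} with $w_k$ replaced by $\lambda+1$ for all
$k>j$. The sum increases by at least $a-j>a-h$.
\end{proof}

\begin{corollary}\label{cor:maximal}
If $h<b$ and $h!\neq0$ in $K$, then $c_h^m(h,b)=bm$.
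\end{corollary}

\begin{proof}
Theorem~\ref{thm:cyclic} gives the case $b=h+1$. Apply \eqref{eq:add}
with $a=h$ and $e=h+1$, and then \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:unbalanced}
Let $a,e\geq h$. Suppose that $c(h,e)=em$, or that $e=h$ and
$c(h,a)=am$. Then
\begin{equation}\label{eq:core}
 c(a,e)\geq e(a\lambda-s)-(a-h)s.
\end{equation}
If moreover $h-1+s\leq e\leq b-s$, the unbalanced locus of
$J_h^m(a,b)$ has codimension at least $b(a\lambda-s)$.
\end{corollary}

\begin{proof}
In the first case, the transpose of \eqref{eq:add} gives
$c(a,e)\geq em+(a-h)(e\lambda-s)$, which is \eqref{eq:core}. In the
second case both sides of \eqref{eq:core} equal $am$. Substitution in
\eqref{eq:add-more} gives the lower bound
$b(a\lambda-s)+(a-h)(b-e-s)$.
\end{proof}

\section{Matrices with bounded poles}\label{sec:poles}

Let $\MM_s(a,b)$ be the set of $a\times b$ matrices over $K((t))$ all
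of whose subpermanents, of every size, lie in $t^{-s}\OO$. Write a
Laurent matrix as $Y=Y^-+Y^+$, with $Y^+$ integral and the entries of
$Y^-$ in $t^{-1}K[t^{-1}]$.

\begin{lemma}\label{lem:poles}
The set $\MM_s(a,b)$ is stable under addition of integral matrices.
If the subpermanents of $Y$ of size at most $s+1$ lie in $t^{-s}\OO$,
then $Y\in\MM_s(a,b)$, and every subpermanent of $Y^-$ of size greater
than $s$ is zero.
\end{lemma}

\begin{proof}
For square matrices,
\begin{equation}\label{eq:sum}
 \per(Y+U)=\sum_{|A|=|B|}\per Y[A,B]\,\per U[A^c,B^c].
\end{equation}
So for each $r$, the condition on subpermanents of size at most $r$ is
preserved by adding an integral matrix. Under the stated hypothesis, a
subpermanent of $Y^-$ of size $s+1$ thus lies in
$t^{-s}\OO\cap t^{-s-1}K[t^{-1}]=0$. The larger ones vanish by row
expansion. Hence $Y^-$ lies in $\MM_s(a,b)$, and so does $Y$.
\end{proof}

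Let $M_s(a,b)\subset\A^{abs}$ be the closed set of polar parts of
matrices in $\MM_s(a,b)$. If $X$ is balanced, then
$t^{-\lambda}\widetilde X\in\MM_s(a,b)$ for every integral lift
$\widetilde X$, by Lemma~\ref{lem:poles} and the inequality
$s+1\leq h$. The polar part of this matrix determines $X$ modulo
$t^\lambda$. The balanced locus therefore has codimension at least
\begin{equation}\label{eq:balanced}
 ab\lambda-\dim M_s(a,b).
\end{equation}

\begin{proposition}\label{prop:poles}
Let $s<a\leq b$ and $s<b-1$. If $a!\neq0$ in $K$, then
$\dim M_s(a,b)\leq bs$.
\end{proposition}

\begin{proof}
We may assume $s\geq1$. Suppose first that $a<b$. The set
$t^s\MM_s(a,b)\subset\OO^{a\times b}$ has codimension
$abs-\dim M_s(a,b)$, and its maximal permanents have order at least
$(a-1)s$. By Corollary~\ref{cor:maximal}, that codimension is at least
$b(a-1)s$, as required.

Now let $a=b=n$ and $k=n-1>s$. Let $Z$ consist of the
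$Y\in\MM_s(k,n)$ for which $t^sY$ has polynomial entries of degree
less than $ks$. It is the product of $M_s(k,n)$ with an affine space
of dimension $q=kn(k-1)s$. Define an integral matrix $G(Y)$ with $n$
columns, and with rows indexed by pairs $(A,B)$ of row and column sets
with $|B|=|A|+1$, by
\[
 G(Y)_{(A,B),j}=
 \begin{cases}
 t^sp_{A,B\setminus\{j\}}(Y),&j\in B,\\
 0,&j\notin B.
 \end{cases}
\]
For $y\in\OO^n$, adjoining the row $t^{-s}y$ to $Y$ gives an element
of $\MM_s(n,n)$ exactly when $G(Y)y\equiv0\pmod{t^s}$. The solutions
$(Y,y)\in Z\times\OO_s^n$ thus form a set of dimension
$\dim M_s(n,n)+q$.

Let $P(Y)$ be the vector whose $j$th entry is the maximal permanent
omitting column $j$. Since $k>s$, Lemma~\ref{lem:poles} gives
$P(Y-Y^+)=0$. Expand this by \eqref{eq:sum} and isolate the term using
all rows of $Y$. The result is
\[
 t^sP(Y)=G(Y)^\TT V(Y),
\]
where $V(Y)_{(A,B)}=-\per\bigl((-Y^+)[A^c,B^c]\bigr)$ for $|A|<k$, and
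$V(Y)_{(A,B)}=0$ for $|A|=k$. The vector $V(Y)$ is integral, and
$V(0)=0$. Lemma~\ref{lem:duality} with $r=s$ now gives
\[
 \dim M_s(n,n)+q\leq ns+\dim\{Y\in Z:P(Y)\text{ is integral}\}.
\]
Multiplication by $t^s$ embeds the last set in $J_k^{ks}(k,n)$, which
has dimension $q$ by Corollary~\ref{cor:maximal}.
\end{proof}

\section{The dimension theorem in characteristic zero or large}
\label{sec:dimension}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The bounds \eqref{eq:bounds} follow from \eqref{eq:upper},
Corollary~\ref{cor:maximal}, and \eqref{eq:core} with $e=b$. They
coincide when $a=h$ or $s=0$. Assume from now on that $a>h$, that
$s\geq1$, and that $a!\neq0$ in $K$.

Suppose $b\geq h+2s-1$. By Corollary~\ref{cor:maximal}, we may apply
Corollary~\ref{cor:unbalanced} with $e=h-1+s$. The unbalanced locus
therefore has codimension at least $b(a\lambda-s)$. So does the
balanced locus, by \eqref{eq:balanced} and
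Proposition~\ref{prop:poles}. This proves \eqref{eq:main}.

Suppose instead that $m\leq h$, so that $\lambda=1$. Let all
$j\times j$ permanents of an integral matrix have order at least $r$,
where $r\neq0$ in $K$. A permanent of size $j+1$ has order at least
$r$ by row expansion. Its derivative in $t$ has order at least $r$ by
the chain rule. Hence its order is at least $r+1$. Starting from a
lift of a point of $J_h^m(a,b)$, we find that for $h\leq j\leq a$ all
$j\times j$ permanents have order at least $m+j-h$. The values of $r$
used lie between $1$ and $a-1$. If $a<b$,
Corollary~\ref{cor:maximal} gives $c_h^m(a,b)\geq b(m+a-h)$.

If $a=b=n$, put $k=n-1$ and $r=m+k-h\leq k$. It suffices to show that
$c_k^r(n,n)\geq n(r+1)$. Let $Z\subset\OO_{r+1}^{k\times n}$ be the
preimage of $J_k^r(k,n)$, and let $P(X)$ be the vector of maximal
permanents as above. Working modulo $t^r$, set
\[
 G(X)_{(i,l),j}=\frac{\partial P_j}{\partial x_{il}}(X),\qquad
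 V(X)=\frac{dX}{dt}.
\]
Adjoining a row $y$ to $X\in Z$ gives a point of $J_k^r(n,n)$ modulo
$t^r$ exactly when $G(X)y=0$. On the other hand,
$G(X)^\TT V(X)=dP(X)/dt$. Since $r\neq0$ in $K$, this vanishes modulo
$t^r$ exactly when $X\in J_k^{r+1}(k,n)$. Lemma~\ref{lem:duality} and
Corollary~\ref{cor:maximal} give
$c_k^r(n,n)\geq c_k^{r+1}(k,n)=n(r+1)$.
\end{proof}

Since $h+2s-1\leq3h-3$, the second assertion of
Theorem~\ref{thm:main} follows.

\section{Every odd characteristic}\label{sec:odd}

We now assume only that $\chr K\neq2$, and replace
Corollary~\ref{cor:maximal} and Proposition~\ref{prop:poles} for large
matrices. The hypothesis enters because a $2\times2$ matrix with both
columns equal to $y$ has permanent $2y_1y_2$. A factor two plays the
same role in the cubic relation of \cite{Xie}.

\begin{lemma}\label{lem:lattice}
Let $L\subset K((t))^n$ be a free $\OO$-module of rank $n$. Let $\rho$
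be the order of the determinant of a basis, and let $\rho_j$ be the
least order of a $j$th coordinate in $L$. Suppose that every
$n\times n$ matrix with columns in $L$ has permanent of order at least
$\rho-\varepsilon$. Then $\varepsilon\geq0$ and
\[
 \rho-\sum_j\rho_j\leq\binom n2\varepsilon.
\]
In particular, $\varepsilon=0$ forces $L=\bigoplus_jt^{\rho_j}\OO$.
\end{lemma}

\begin{proof}
For any ordering of the coordinates, $L$ has a triangular basis. Its
permanent has order $\rho$, so $\varepsilon\geq0$. Let $L_i$ be the
submodule on which the first $i-1$ coordinates vanish. For $j\geq i$,
let $\rho_{ij}$ be the least order of a $j$th coordinate in $L_i$.
Then $\rho_{1j}=\rho_j$ and $\sum_j\rho_{jj}=\rho$.

Fix $i<j$, and take a triangular basis for an ordering that begins
$1,\ldots,i,j$. Its diagonal entries in positions $i$ and $i+1$ have
orders $\rho_{ii}$ and $\rho_{i+1,j}$. Since $K$ is infinite, some
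$y\in L_i$ has both $\nu(y_i)=\rho_{ii}$ and $\nu(y_j)=\rho_{ij}$.
Replace the two basis vectors by two copies of $y$. The new matrix is
block triangular, and its $2\times2$ block has permanent $2y_iy_j$.
Its permanent thus has order $\rho-\rho_{i+1,j}+\rho_{ij}$, so
$\rho_{i+1,j}-\rho_{ij}\leq\varepsilon$. Sum over all $i<j$. For the
last assertion, note that $\rho-\sum\rho_j$ is the colength of $L$ in
$\bigoplus t^{\rho_j}\OO$.
\end{proof}

\begin{proposition}\label{prop:wide}
If $h\geq2$ and $b\geq h^3$, then $c_h^m(h,b)=bm$ for every $m$.
\end{proposition}

\begin{proof}
Use induction on $m$, with $c_h^0=0$. The locus where a given row is
divisible by $t$ has codimension $b+c_h^{m-1}(h,b)=bm$. So suppose
that each row of $X\in J_h^m(h,b)$ contains a unit.

Remove $h$ successive batches of $h$ columns, each batch generating
the submodule of $\OO_m^h$ spanned by the columns still present.
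Nakayama's lemma makes this possible. Let $L\subset\OO^h$ be the
preimage of the module generated by the last batch. It contains all
$b-h^2$ remaining columns. A permanent formed from any one column of
$X$ and $h-1$ vectors of $L$ has order at least $m$: expand its $h$
columns in the $h$ different batches. The same holds for $h$ vectors
of $L$.

Apply Lemma~\ref{lem:lattice} with $\varepsilon=\rho-m$. We also have
$\rho_j\leq\varepsilon$ for each $j$. Indeed, take a triangular basis
of $L$ with coordinate $j$ first, and replace its first vector by a
column of $X$ with a unit in row $j$. The resulting permanent has
order $\rho-\rho_j$, which must be at least $m$. It follows that
\[
 m\leq\rho\leq h\varepsilon+\binom h2\varepsilon\leq h^2\varepsilon.
\]
Thus $L$ has colength $\rho\geq m+m/h^2$. By \eqref{eq:add} with
$e=h-1$, the removed columns lie in a set of codimension at least
$(h^2-h+1)m$. For each of the finitely many choices of batches, the
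total codimension is at least
\[
 (h^2-h+1)m+(b-h^2)(m+m/h^2)\geq bm.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poles-odd}
If $n\geq s^3(s+2)^2$, then $\dim M_s(n,n)\leq ns$.
\end{proposition}

\begin{proof}
Assume $s\geq1$, and let $Y\in\MM_s(n,n)$. For a set $R$ of rows, let
$N_R$ be the $\OO$-module generated by those rows and $\OO^n$, and put
$\ell(R)=\dim_KN_R/\OO^n$.

\emph{Choice of rows and columns.}
For a row set $A$, let $\pi(A)=\max_B(-\nu(p_{A,B}))$. Starting with
$A_0=\varnothing$, repeatedly add a row that maximizes $\pi$, for as
long as $\pi$ strictly increases. This stops at some $A_g$ with
$g\leq s$. The increments $d_1,\ldots,d_g$ sum to at most $s$; put
$d_k=0$ for $k>g$. Let $R$ be the complement of $A_g$. For
$k\leq g+1$, the linear condition
\[
 \pi(A_{k-1}\cup\{y\})\leq\pi(A_{k-1})+d_k
\]
holds for the rows in $R$ and for integral $y$, and hence on $N_R$.
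Arguing as for \eqref{eq:pivot}, we may apply
Lemma~\ref{lem:colength} to $t^sN_R$ with $w_k=s-d_k$. This gives
$\ell(R)\leq s$.

Now choose $R$ instead to minimize $n-|R|+(s+1)\ell(R)$, and put
$\mu=\ell(R)$. The preceding paragraph shows that
\begin{equation}\label{eq:small-core}
 n-|R|+\mu\leq s(s+2).
\end{equation}
By minimality, removing at most $s$ rows from $R$ does not change
$N_R$. Choose a column set $C$ in the same way, and let $\gamma$ be
the corresponding length.

\emph{The case $\mu+\gamma<s$.}
Let $R_0$ consist of the rows outside $R$ together with at most $\mu$
rows of $R$ generating $N_R/\OO^n$. Define $C_0$ similarly. By
\eqref{eq:small-core}, the polar part of $Y[R_0,C_0]$ depends on at
most $s^3(s+2)^2$ parameters. Given this block, the polar part of each
other column, restricted to $R_0$, lies in a known space of dimension
at most $\gamma$. Given the rows in $R_0$, the polar part of each
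other row lies in a known space of dimension $\mu$. These matrices
therefore contribute dimension at most $s^3(s+2)^2+n(s-1)\leq ns$.

\emph{Enlarging the matrix.}
Adjoining any number of $\OO$-combinations of rows in $R$ preserves
membership in $\MM_s$. By Lemma~\ref{lem:poles}, we need only test
permanents of size at most $s+1$. A new row in such a permanent is a
combination of rows of $R$ not already in use, plus an integral
vector. Multilinearity, expansion along the integral vector, and
induction on the number of new rows prove the claim. The enlarged
columns are images of the old ones under a map with integral
coefficients, so the columns in $C$ keep their spanning property.
We may therefore adjoin $\OO$-combinations of these columns as well.

Put $Y[R,C]$ in Smith normal form over $\OO$. Let
$t^{-e_1},\ldots,t^{-e_r}$ be its nonintegral diagonal entries, and
set $\delta=\sum e_k$. Let $v_1,\ldots,v_r$ be the corresponding
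combinations of the full rows in $R$, and $u_1,\ldots,u_r$ the
corresponding combinations of the full columns in $C$. Let
$N\subset N_R$ consist of the vectors that are integral on $C$.
Define $L$ similarly from the columns in $C$, by requiring integrality
on $R$. Then
\[
 \dim N/\OO^n=\mu-\delta,\qquad \dim L/\OO^n=\gamma-\delta,\qquad
 t^{e_k}v_k\in N,\qquad t^{e_k}u_k\in L.
\]
An adjoined row belonging to $N$ meets every adjoined column in an
integral entry, and likewise for a column belonging to $L$. After
adding an integral matrix, we conclude that $\MM_s$ contains
\begin{equation}\label{eq:enlarged}
 \begin{pmatrix}Y&U&U'\\ V&D&0\\ V'&0&0\end{pmatrix},\qquad
 D=\bigoplus_{k=1}^r t^{-e_k}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
Here $U$ has columns $u_1,u_1,\ldots,u_r,u_r$, and $V$ has rows
$v_1,v_1,\ldots,v_r,v_r$. The columns of $U'$ are arbitrary elements
of $L$, and the rows of $V'$ are arbitrary elements of $N$. The
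conclusion remains true if each $u_k$ is changed by an element of $L$
and each $v_k$ by an element of $N$.

\emph{The case $\mu+\gamma\geq s$.}
If $U'$ and $V'$ are $n\times n$, the permanent of \eqref{eq:enlarged}
is $2^rt^{-2\delta}\per U'\per V'$. Triangular bases of $L$ and $N$
give a pole of order $\mu+\gamma$. Hence $\mu+\gamma=s$, and no other
choice of $U'$ or $V'$ gives a larger pole.
Lemma~\ref{lem:lattice} with $\varepsilon=0$ shows that
\[
 L=\bigoplus_it^{-\alpha_i}\OO,\qquad
 N=\bigoplus_jt^{-\beta_j}\OO,\qquad
 2\delta+\sum_i\alpha_i+\sum_j\beta_j=s,
\]
with all $\alpha_i,\beta_j\geq0$. Fix $i,j$. Take for $U'$ the
coordinate basis of $L$ without its $i$th vector, and for $V'$ that of
$N$ without its $j$th vector. The permanent of \eqref{eq:enlarged} is
then
\[
 2^r\,t^{-s+\alpha_i+\beta_j}
 \Bigl(Y_{ij}+2\sum_{k=1}^rt^{e_k}u_{k,i}v_{k,j}\Bigr).
\]
Indeed, $U'$ and $V'$ use up all rows and columns of $Y$ except $i$
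and $j$. These two either meet each other, or meet the same block of
$D$ in one of four ways. Consequently
\begin{equation}\label{eq:structure}
 Y_{ij}+2\sum_{k=1}^rt^{e_k}u_{k,i}v_{k,j}
 \in t^{-\alpha_i-\beta_j}\OO\qquad\text{for all }i,j.
\end{equation}
We may take $u_k$ in a fixed linear complement of $L$ in $t^{-e_k}L$,
which has dimension $ne_k$, and similarly for $v_k$. By
\eqref{eq:structure}, $Y^-$ then lies in the image of an affine space
of dimension
\[
 2n\delta+\sum_{i,j}(\alpha_i+\beta_j)=ns.
\]
There are only finitely many choices of the $e_k$, $\alpha_i$, and
$\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the first assertion remains. The case $h=1$ is immediate, so let
$h\geq2$ and $b\geq h^5$. By Proposition~\ref{prop:wide}, we may apply
Corollary~\ref{cor:unbalanced} with $e=h^3$. The unbalanced locus thus
has codimension at least $b(a\lambda-s)$.

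Adjoining zero rows embeds $M_s(a,b)$ in $M_s(b,b)$. Since
$s^3(s+2)^2\leq(h-1)(h^2-1)^2<h^5$,
Proposition~\ref{prop:poles-odd} gives $\dim M_s(a,b)\leq bs$.
By \eqref{eq:balanced}, the balanced locus also has codimension at
least $b(a\lambda-s)$. The reverse inequality is \eqref{eq:upper}.
\end{proof}

\section{Consequences and scope}\label{sec:scope}

In characteristic zero, Musta\c t\u a's theorem states that the log
canonical threshold of a nonzero proper polynomial ideal is $c/m$,
where $c$ is the codimension of its scheme of $(m-1)$-jets and $m$ is
any sufficiently divisible integer \cite{Mustata}. Taking $h\mid m$ in
\eqref{eq:bounds} gives the following.

\begin{corollary}
If $\chr K=0$, $h\leq\min(a,b)$, and $h<\max(a,b)$, then
$\lct I_h(a,b)=ab/h$.
\end{corollary}

The threshold yields only the lower bound $c_h^m(a,b)\geq abm/h$.
Formula \eqref{eq:main} exceeds this bound by the periodic term
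$b(a-h)s/h$, so for $h<a$ it is a strictly finer statement.

\begin{remark}[Characteristic two]
Theorem~\ref{thm:main} fails in characteristic two for every $h\geq2$.
The permanents are then minors, and already
$c_h^1(a,b)=(a-h+1)(b-h+1)$ is smaller than \eqref{eq:main} predicts.
\end{remark}

We expect \eqref{eq:main} to hold whenever $\chr K\neq2$,
$h\leq a\leq b$, and $h<b$, but we have not proved this in full.
In characteristic zero or greater than $a$, the cases left open are
those with $m>h$ and $h<a\leq b\leq h+2s-2$. They include most higher
jet schemes of the critical locus of the permanent, where
$a=b=h+1$ and \eqref{eq:bounds} leaves an error of at most $s$.
In odd characteristic at most $a$, the open cases all have $b<h^5$
and $m\geq2$, the case $m=1$ being covered by \cite{Xie}.

\begin{thebibliography}{99}

\bibitem{BCMV}
A.~Boralevi, E.~Carlini, M.~Micha\l ek, and E.~Ventura,
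\emph{On the codimension of permanental varieties},
Adv. Math. \textbf{461} (2025), 110079.

\bibitem{Docampo}
R.~Docampo, \emph{Arcs on determinantal varieties},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2241--2269.

\bibitem{EE}
D.~Eisenbud and E.~G. Evans, Jr.,
\emph{A generalized principal ideal theorem},
Nagoya Math. J. \textbf{62} (1976), 41--53.

\bibitem{GGK}
F.~Ghasemi, G.~Gross, and S.~Kopparty,
\emph{Permanental rank versus determinantal rank of random matrices
over finite fields}, arXiv:2512.03221.

\bibitem{Kirkup}
G.~A. Kirkup, \emph{Minimal primes over permanental ideals},
Trans. Amer. Math. Soc. \textbf{360} (2008), 3751--3770.

\bibitem{KS}
T.~Ko\v sir and B.~A. Sethuraman,
\emph{Determinantal varieties over truncated polynomial rings},
J. Pure Appl. Algebra \textbf{195} (2005), 75--95.

\bibitem{Lang}
S.~Lang, \emph{On quasi algebraic closure},
Ann. of Math. (2) \textbf{55} (1952), 373--390.

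\bibitem{LS}
R.~C. Laubenbacher and I.~Swanson, \emph{Permanental ideals},
J. Symbolic Comput. \textbf{30} (2000), 195--205.

\bibitem{Mustata}
M.~Musta\c t\u a, \emph{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{Xie}
Y.~Xie, \emph{Dimensions of permanental varieties in arbitrary size},
arXiv:2609.27320.

\end{thebibliography}
\end{document}
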